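# Robust Low-Rank Approximation and Clustering of Categorical Data with Optimal Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an $m\times n$ matrix over $\mathrm{GF}(q)$, can we delete $\ell$ columns and change $B$ entries so that the rank drops to $r$? Bandyapadhyay, Fomin, Golovach, and Simonov solved this problem in time $f(q,r,B)\cdot n^{O(q^r)}m^2$. Their main open question was whether the exponent can be made polynomial, or even linear, in $r$. We achieve the exponent $3r+O(1)$, which is optimal up to a constant factor under the Exponential Time Hypothesis (ETH). The total number of errors need not be small: for fixed $q$ and $r$, we find an exact optimum in polynomial time whenever some optimum has $O(\log n)$ errors *per column*. For Boolean rank the answer is the opposite, and under ETH the exponent cannot be $o(2^r/\sqrt r)$.

Our main tool is a single-exponential bound on the number of fractionally covered vertex sets in a hypergraph. It also improves the running time for categorical $k$-clustering, with or without outliers, from $2^{O(B\log B)}|\Sigma|^B(nm)^{O(1)}$ to $2^{O(B)}|\Sigma|^B(nm)^{O(1)}$, which is ETH-optimal for binary data. In contrast, we prove that $k$-means is W[1]-hard parameterized by the cost.

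## 1 Introduction

Clustering and low-rank approximation both explain a data matrix by a few hidden vectors. For categorical data, the natural measure of fit is the number of entries that the explanation gets wrong. Real data also contains points that do not follow the model at all. A robust method must therefore handle two kinds of noise: isolated wrong entries, and entire columns that should be discarded.

Bandyapadhyay et al. [2] initiated the parameterized study of such problems. They reduced feature selection and robust low-rank approximation to one constrained clustering problem, and solved that problem in time polynomial in the input for a fixed number of clusters and a fixed error budget.

Two limitations remained. First, a subspace of dimension $r$ is treated as $q^r$ separate clusters, so the degree of the polynomial is exponential in $r$. Without entry errors, trying all $r$-tuples of columns gives degree $r+O(1)$. Second, the running time is superexponential in the total number of errors, so it is efficient only when almost every retained column is error-free. We remove both limitations.

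## 2 Our results

Throughout, $A$ is an $m\times n$ matrix with columns $a^1,\dots,a^n$ over a finite alphabet $\Sigma$ with $|\Sigma|\ge2$. We write $d_H$ for the Hamming distance and $[n]=\{1,\dots,n\}$. All our algorithms are deterministic.

> **Robust $\ell_0$-Low Rank Approximation**
>
> *Input:* A matrix $A$ over $\mathrm{GF}(q)$ and integers $r\ge1$ and $B,\ell\ge0$.
>
> *Task:* Decide whether deleting at most $\ell$ columns and changing at most $B$ entries can produce a matrix of rank at most $r$.

The deleted columns are the *outliers*, and the others are the *inliers*. The *cost* of a solution is the number of changed entries. Our main result is the following.

**Theorem 1.**

*(a) Robust $\ell_0$-Low Rank Approximation is solvable in time*
$$(qr)^{O(B)}\,q^{O(r^2)}\cdot(\ell+1)^{3r}\,(nm)^{O(1)}.$$

*(b) Given $A,r,\ell$ and an integer $d\ge1$, a solution can be computed in time*
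$$(qr)^{O(rd)}\,q^{O(r^2)}\cdot n^{3r}\,(nm)^{O(1)}$$
*that has minimum cost whenever some minimum-cost solution changes at most $d$ entries in each inlier.*

Part (a) answers the concluding question of [2] with a linear exponent. Part (b) replaces the total budget by a budget per column. For fixed $q$ and $r$, the bound of [2] is polynomial for $O(\log n/\log\log n)$ errors in the whole matrix. Ours is polynomial for $O(\log n)$ errors in every column, with any number of outliers.

The next theorem shows that the exponent must be linear in $r$. Since one can always take $d=m$, it also shows that $2^{O(d)}$ cannot be replaced by $2^{o(d)}$.

**Theorem 2.** *Assuming ETH, Robust $\ell_0$-Low Rank Approximation cannot be solved*

*(a) in time $f(r)(nm)^{o(r)}$ for any computable $f$, over any fixed finite field, even when $B=0$;*

*(b) in time $2^{o(m)}n^{O(1)}$, even when $q=2$ and $r=1$.*

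The authors of [2] also asked for a better algorithm for Robust Low Boolean-Rank Approximation, which is the same problem for binary matrices and Boolean rank. Here their exponent $O(2^r)$ turns out to be almost optimal.

**Theorem 3.** *Assuming ETH, Robust Low Boolean-Rank Approximation cannot be solved in time $f(r)(nm)^{o(2^r/\sqrt r)}$ for any computable $f$, even when $B=0$.*

We derive Theorem 1 from a result on the general problem of [2].

> **Constrained Clustering with Outliers**
>
> *Input:* A matrix $A$, integers $k\ge1$ and $B,\ell\ge0$, and explicitly listed nonempty relations $R_1,\dots,R_m\subseteq\Sigma^k$.
>
> *Task:* Decide whether there are a set $I\subseteq[n]$ with $|I|\ge n-\ell$, an assignment $\tau:I\to[k]$, and an $m\times k$ matrix $X$ with rows $x_i\in R_i$ and columns $X^1,\dots,X^k$, such that $\sum_{j\in I}d_H(a^j,X^{\tau(j)})\le B$.

The columns of $X$ are the *centers*, and clusters may be empty. The algorithm of [2] takes time $(kB)^{O(kB)}|\Sigma|^{kB}n^{O(k)}m^2$. We replace $k$ in the exponent by a quantity that can be exponentially smaller.

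**Definition 4 (Dimension).** For two tuples $x,y$ of the same relation $R_i$, their *difference set* is $\Delta(x,y)=\{t\in[k]:x[t]\ne y[t]\}$. The *dimension* of $(R_1,\dots,R_m)$ is the maximum length of a sequence of difference sets in which no set is contained in the union of its predecessors.

The dimension is at most $k$. For the relations that describe rank $r$ over a field, it is at most $r$.

**Theorem 5.** *Consider an instance of Constrained Clustering with Outliers with $N$ distinct columns, given with an upper bound $r\in[k]$ on its dimension and an integer $b\ge1$. In time*
$$(161\,r^3|\Sigma|)^b\,(kN)^{3r}$$
*times a polynomial in the input size, one can compute a solution with the following guarantee. It has minimum cost if the minimum cost is at most $b$, or if some minimum-cost solution has at most $b/r$ errors in each inlier.*

The special case with every $R_i=\Sigma^k$, where the relations are not part of the input, is $k$-Clustering with Column Outliers. For $\ell=0$ and $\Sigma=\{0,1\}$ it is Binary $k$-Clustering. The known algorithms for unbounded $k$ have a factor $2^{O(B\log B)}$ in their running times [2, 11]. We obtain the optimal dependence.

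**Theorem 6.** *$k$-Clustering with Column Outliers is solvable in time $2^{O(B)}|\Sigma|^B(nm)^{O(1)}$. Assuming ETH, even Binary $k$-Clustering cannot be solved in time $2^{o(B)}(nm)^{O(1)}$.*

The same improvement applies to Consensus Patterns. There we are given $t$ strings, and we seek a length-$m$ substring of each and a center at total distance at most $B$ from these substrings. For $\delta=\lceil B/t\rceil$, Marx [15] gave an algorithm with parameter dependence $\delta^{O(\delta)}|\Sigma|^\delta$.

**Corollary 7.** *Consensus Patterns is solvable in time $2^{O(\delta)}|\Sigma|^\delta$ times a polynomial in the input size.*

Finally, we show that the choice of objective matters. Fomin, Golovach, and Simonov [12] studied clustering of integer vectors in $\ell_p$, parameterized by the cost. They proved tractability for $0<p\le1$ and hardness for $p\in\{0,\infty\}$. This left open $k$-means, where the centers are real vectors and the cost is the sum of squared Euclidean distances.

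**Theorem 8.** *Deciding whether a set of binary vectors has a $k$-means clustering of cost at most a given rational $B$ is W[1]-hard parameterized by $\lceil B\rceil$.*

**Related Work.** Constrained clustering without outliers was introduced by Fomin et al. [10]. Approximation schemes for $\ell_0$-low rank approximation without outliers are known for binary matrices [3, 10] and over the reals [6]. Fomin, Golovach, and Panolan [11] gave exact algorithms that are subexponential in $B$ when there are no outliers and $r$ or $k$ is fixed. Our bounds in terms of $B$ do not improve on theirs in that case. Some dependence on $|\Sigma|$ in Theorem 6 is necessary by [12]. PCA with outliers over the reals was studied in [19].

**Paper Outline.** Section 3 explains the ideas and their origins. Section 4 proves Theorem 5, and Section 5 gives the algorithm of Theorem 6. Section 6 derives Theorem 1 and the other applications. Section 7 contains the lower bounds, and Section 8 lists open problems.

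## 3 Our Techniques

We keep the outline of Marx [15], which is also used in [2, 11, 12]. One guesses a few inliers and reads tentative centers from them. In a row where the tentative centers are wrong, many inliers must disagree with them. Hence the wrong rows have a small fractional edge cover in a hypergraph of disagreements, and one enumerates all sets with such a cover. We change both the hypergraph and the enumeration.

### 3.1 A cover of weight $2r$

In [2], a hyperedge corresponds to a tuple containing one column from each cluster, so there are $n^k$ hyperedges. Our hyperedges correspond to one column and one cluster index, so there are only $kn$ of them.

The difficulty is that clusters have very different sizes, and a wrong row may be visible only in a small one. We peel the inliers into at most $r$ layers and spread weight $2$ uniformly over each layer. This covers all wrong rows at once. The peeling is modeled on the weights used in cut and code sparsification [4, 14], and Definition 4 is close to the chain length used in [5].

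### 3.2 Counting covered sets

Marx enumerates all patterns in which hyperedges can meet the unknown set. He then locates each pattern by an algorithmic version of the Friedgut–Kahn theorem [13]. For sets and edges of size $O(b)$, both steps cost $2^{O(b\log b)}$.

We use no patterns. A random process generates a set one vertex at a time, and rewards the edges that contain the vertex just chosen. The reward is larger when that vertex was less likely. The update rule is the Soft-Bayes rule from online prediction [18]. A potential argument shows that every covered set is generated with substantial probability, so there are few such sets. Randomness is used only in this counting argument.

## 4 The Algorithm for Constrained Clustering with Outliers

### 4.1 Counting Lemma

Let $H$ be a hypergraph with at most $E$ edges, where $E\ge1$ and repeated edges are allowed. For integers $\rho,L\ge1$, a vertex set $Q$ is *$(\rho,L)$-covered* if there are edge weights $\phi(S)\ge0$ such that
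$$\sum_S\phi(S)\le\rho,\qquad \sum_S\phi(S)|S|\le L,\qquad \sum_{S\ni v}\phi(S)\ge1\quad\text{for all }v\in Q.$$

**Lemma 9.** *The number of $(\rho,L)$-covered sets of size $s$ is at most $E^\rho(e\rho L)^s/s!$. All such sets up to a given size can be listed in polynomial time per set.*

*Proof.* Discard the empty edges. If no edge remains, only the empty set is covered and we are done. Otherwise, generate random vertices $v_1,\dots,v_s$ as follows. Start with $w_0(S)=1$ for every edge $S$, and write $W_i=\sum_Sw_i(S)$. In step $i$, choose an edge $S$ with probability $w_{i-1}(S)/W_{i-1}$, and let $v_i$ be a uniformly random vertex of it. Given $v_1,\dots,v_{i-1}$, the vertex $v_i$ is thus chosen with probability
$$p_i=\frac1{W_{i-1}}\sum_{S\ni v_i}\frac{w_{i-1}(S)}{|S|}.$$
For every edge $S$ containing $v_i$, set
$$w_i(S)=w_{i-1}(S)\Bigl(1+\frac1{\rho|S|p_i}\Bigr),$$
and leave the other weights unchanged. By the formula for $p_i$, we have $W_i=(1+1/\rho)W_{i-1}$. Hence $\ln w_s(S)\le\ln E+s/\rho$ for every edge $S$.

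Now let $Q$ be a covered set of size $s$ with weights $\phi$. Fix any ordering $v_1,\dots,v_s$ of $Q$. It determines the numbers $p_i>0$ and $w_i(S)$. Let $\mu_i$ be the probability distribution on the edges containing $v_i$ that is proportional to $\phi$. Since $v_i$ is covered, $\mu_i\le\phi$, and so $\sum_S\mu_i(S)|S|\le L$. Therefore
$$
\begin{aligned}
\rho\ln E+s&\ \ge\ \sum_S\phi(S)\ln w_s(S)
\ =\ \sum_{i=1}^s\sum_{S\ni v_i}\phi(S)\ln\Bigl(1+\frac1{\rho|S|p_i}\Bigr)\\
&\ \ge\ \sum_{i=1}^s\sum_{S\ni v_i}\mu_i(S)\ln\frac1{\rho|S|p_i}
\ \ge\ \sum_{i=1}^s\ln\frac1{\rho Lp_i},
\end{aligned}
$$
where the last step is Jensen's inequality. So the process produces this ordering with probability $\prod_ip_i\ge E^{-\rho}(e\rho L)^{-s}$. Each covered set has $s!$ orderings, and different sequences are disjoint events. This proves the bound.

Whether a set is covered can be tested by linear programming, and subsets of covered sets are covered. Order the vertices, start from the empty set, and try to extend each set found by every vertex larger than all its elements. This lists each covered set exactly once. ∎

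### 4.2 Structural Lemma

A *clustering* is a triple $(I,\tau,X)$ as in the problem definition, but with no restriction on $|I|$ or on the cost. For $j\in I$, write $\mathrm{err}(j)=d_H(a^j,X^{\tau(j)})$. A clustering is *stable* if replacing one row $x_i$ by another tuple of $R_i$ cannot decrease its cost. Every minimum-cost solution is stable.

Fix a clustering. The *trace* of a difference set $\Delta$ is $\tau^{-1}(\Delta)\subseteq I$. We construct disjoint *layers* $L_1,\dots,L_h$ as follows. While some trace is not contained in $L_1\cup\dots\cup L_{\alpha-1}$, let $L_\alpha$ be a smallest nonempty set of the form $D\setminus(L_1\cup\dots\cup L_{\alpha-1})$, where $D$ is a trace. Ties are broken by any fixed rule.

**Lemma 10 (Structural Lemma).** *If the dimension is at most $r$, the layers have the following properties.*

1. *There are $h\le r$ layers, and every trace is contained in their union.*
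2. *If a trace $D$ meets $L_\alpha$, then $|L_\alpha|\le|D|$.*
3. *Every nonempty trace contains an entire layer.*

*Proof.* The union of the first $\alpha$ layers equals the union of the first $\alpha$ chosen traces. So no chosen trace lies in the union of its predecessors, and the same holds for the corresponding difference sets. This gives $h\le r$. The rest of Property 1 is the stopping rule.

If $D$ meets $L_\alpha$, then $D'=D\setminus(L_1\cup\dots\cup L_{\alpha-1})$ was a candidate in step $\alpha$. Hence $|L_\alpha|\le|D'|\le|D|$. If $L_\alpha$ is the last layer that $D$ meets, then also $D'\subseteq L_\alpha$, and so $D'=L_\alpha$. ∎

The *load* of the clustering is the sum of the average errors of its layers:
$$\lambda=\sum_{\alpha=1}^h\frac1{|L_\alpha|}\sum_{j\in L_\alpha}\mathrm{err}(j)\ \le\ \min\Bigl\{\sum_{j\in I}\mathrm{err}(j),\ \ r\cdot\max_{j\in I}\mathrm{err}(j)\Bigr\}.\tag{1}$$
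If $k=1$ and every $R_i=\Sigma$, the only layer is $I$, and the load is the average error.

### 4.3 The Algorithm

We prove a statement stronger than Theorem 5: one short list of centers serves all choices of inliers at once.

**Lemma 11.** *Within the time bound of Theorem 5, one can compute a list of $m\times k$ matrices, each with its $i$-th row in $R_i$ for all $i$, that has the following property. For every stable clustering $(I,\tau,X)$ of load at most $b$, some listed matrix agrees with $X$ on all columns indexed by $\tau(I)$.*

A *probe* is a pair $(a,t)$, where $a$ is one of the $N$ distinct columns of $A$ and $t\in[k]$. For every $h\in\{0,\dots,r\}$ and every sequence of probes $(c_1,t_1),\dots,(c_h,t_h)$, the algorithm performs the following steps.

1. Let $M$ be the $m\times h$ matrix with columns $c_1,\dots,c_h$, and let $M_i$ be its $i$-th row. A tuple $y\in R_i$ *extends* a word $w\in\Sigma^h$ if $y[t_\alpha]=w[\alpha]$ for all $\alpha$. Let $F$ be the set of rows $i$ such that $M_i$ has no extension in $R_i$. For each $i\notin F$, fix an extension $y_i$ of $M_i$.

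2. Build a hypergraph on the vertex set $[m]\setminus F$. For every probe $(a,t)$, it has the edge
$$S(a,t)=\{i\notin F: a[i]\ne y_i[t]\}.$$

3. Using Lemma 9, list all $(2r,4rb)$-covered sets $Q$ with $|Q|+|F|\le b$.

4. For each such $Q$, try every matrix $M'$ obtained from $M$ by changing at most $b$ entries, all in the rows $Q\cup F$. If every row $M'_i$ has an extension in $R_i$, choose one for each $i$ and output the matrix with these rows.

### 4.4 Analysis

Let $(I,\tau,X)$ be a stable clustering of load at most $b$, with layers $L_1,\dots,L_h$. In each layer $L_\alpha$, choose an index $j_\alpha$ of minimum error. Consider the iteration with the probes $(a^{j_\alpha},\tau(j_\alpha))$.

Let $M^*$ be the matrix with columns $X^{\tau(j_1)},\dots,X^{\tau(j_h)}$. It differs from $M$ in $\sum_\alpha\mathrm{err}(j_\alpha)\le\lambda\le b$ entries. Let $P$ be the set of rows where they differ, so $|P|\le b$. Since $x_i$ extends $M^*_i$, we have $F\subseteq P$.

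**Observation 12.** *If $y\in R_i$ extends $M^*_i$, then $y$ and $x_i$ agree on $\tau(I)$.*

Indeed, the trace of $\Delta(x_i,y)$ contains none of the indices $j_\alpha$. So it contains no entire layer, and by Property 3 it is empty.

**Lemma 13.** *The set $P\setminus F$ is $(2r,4rb)$-covered.*

*Proof.* For every $\alpha$ and every $j\in L_\alpha$, add weight $2/|L_\alpha|$ to the edge $S_j=S(a^j,\tau(j))$. The total weight is $2h\le2r$.

For $i\notin P$, the tuple $y_i$ extends $M_i=M_i^*$. By Observation 12, such a row belongs to $S_j$ exactly when $a^j$ differs from its center in row $i$. Hence $|S_j|\le\mathrm{err}(j)+b$. The weighted sum of the edge sizes is therefore at most $2\lambda+2rb\le4rb$.

Now let $i\in P\setminus F$, and let $D$ be the trace of $\Delta(x_i,y_i)$. The tuples $x_i$ and $y_i$ extend different words, so $D$ contains some $j_\alpha$ and is nonempty. Consider the disjoint sets
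$$D_x=\{j\in D:a^j[i]=x_i[\tau(j)]\},\qquad D_y=\{j\in D:a^j[i]=y_i[\tau(j)]\}.$$
Replacing $x_i$ by $y_i$ changes the cost by $|D_x|-|D_y|$. By stability, $|D_y|\le|D_x|$, and so $|D\setminus D_y|\ge|D|/2$.

Every $j\in D\setminus D_y$ satisfies $i\in S_j$. By Properties 1 and 2, it contributes weight at least $2/|D|$. Thus row $i$ is covered with weight at least $1$. ∎

It follows that Step 3 lists $Q=P\setminus F$, and Step 4 tries $M'=M^*$. By Observation 12, the resulting output agrees with $X$ on $\tau(I)$.

### 4.5 Time Complexity

For $z\ge b$, we have
$$\sum_{s\le b}\frac{z^s}{s!}\le\Bigl(\frac zb\Bigr)^b\sum_{s\le b}\frac{b^s}{s!}\le\Bigl(\frac{ez}b\Bigr)^b.\tag{2}$$
There are at most $(r+1)(kN)^r$ sequences of probes. Each hypergraph has $kN$ edges. By Lemma 9 and (2) with $z=8er^2b$, Step 3 lists at most $(kN)^{2r}(8e^2r^2)^b$ sets.

In Step 4, at most $rb$ entries are eligible for a change. By (2) with $z=rb|\Sigma|$, there are at most $(er|\Sigma|)^b$ choices of $M'$. All other work is polynomial per choice, and $8e^3<161$. This proves Lemma 11.

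*Proof of Theorem 5.* For each listed matrix, assign every column of $A$ to its nearest center and discard the $\ell$ most expensive columns. This is optimal for the given centers. Return the best solution found. Under either hypothesis of the theorem, (1) shows that some minimum-cost solution has load at most $b$. That solution is stable, so Lemma 11 applies to it. ∎

## 5 Single-Exponential Algorithm for $k$-Clustering with Column Outliers

We prove the upper bound in Theorem 6. If $B=0$, it is optimal to take the $k$ most frequent columns as centers, so assume $B\ge1$.

Apply Lemma 11 with one center, all $R_i=\Sigma$, $r=1$, and $b=B$. We obtain a list $\mathcal C$ of $2^{O(B)}|\Sigma|^B(nm)^{O(1)}$ vectors. It contains every optimal center of every nonempty cluster of cost at most $B$. It remains to combine these centers, for which we use color coding [1], as in [2, 11].

Let $V$ be the set of distinct columns. Let $\mu(a)$ be the multiplicity of $a$ in $A$, with $\mu(a)=0$ for $a\notin V$. A *star* consists of a center $c\in\mathcal C$ and a set of *leaves* from $V\setminus\{c\}$. Each leaf $a$ has a *quota* between $1$ and $\mu(a)$. A *plan* consists of a collection of stars and a set $Z\subseteq V$, such that no element of $V$ is used twice as a star center, a leaf, or a member of $Z$.

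A plan describes a clustering. Each star forms a cluster containing all copies of its center and the prescribed number of copies of each leaf. Each $a\in Z$ forms a cluster containing all its copies. Let $T$ be the set of elements of $V$ used by the stars. Order $V$ by non-increasing multiplicity.

**Lemma 14.** *Every yes-instance has a solution described by a plan with at most $B$ stars, $|T|\le2B$, and $Z=\Pi\setminus T$ for some prefix $\Pi$ of $V$.*

*Proof.* Take a minimum-cost solution. In it, every inlier is assigned to a nearest center. Merge clusters with equal centers. Add every outlier that equals a center to that center's cluster. Move all retained copies of each column to the same nearest center, and discard empty clusters.

The cost is still minimum, so each center is optimal for its cluster and belongs to $\mathcal C$. The clusters of cost zero define $Z$, and the others define stars. Each star has a leaf and each leaf costs at least $1$. Hence there are at most $B$ stars and $|T|\le2B$.

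Finally, replace $Z$ by the first $|Z|$ elements of $V\setminus T$. This does not decrease the number of inliers, and it gives $Z$ the required form. ∎

By [16], one can construct in time $2^{O(B)}n^{O(1)}$ a family of colorings $V\to[2B]$ such that every set of at most $2B$ elements is colored injectively by some member. We try every such coloring and every prefix $\Pi$.

Starting from $Z=\Pi$ and no stars, we build a plan by three kinds of steps:

- open a star at some $c\in\mathcal C$, if no star is open;
- add a leaf with a quota to the open star;
- close the open star.

A step may use an element of $V$ only if its color has not been used by an earlier step. If that element belongs to $\Pi$, it is removed from $Z$. Every sequence of steps thus gives a valid plan. For a suitable coloring and prefix, some sequence gives the plan of Lemma 14.

The *state* records the set of used colors, the cost (at most $B$), the number of clusters (at most $n+B$), the number of inliers, and the center of the open star, if any. The legality and the effect of a step depend only on the state and the step.

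There are $4^B(nB)^{O(1)}$ states without an open star, each with at most $|\mathcal C|$ outgoing steps. There are $4^B|\mathcal C|(nB)^{O(1)}$ other states, each with at most $n+1$ outgoing steps. We accept if a state with at most $k$ clusters and at least $n-\ell$ inliers is reachable. The total time is $2^{O(B)}|\Sigma|^B(nm)^{O(1)}$. ∎

## 6 Low-Rank Approximation and Other Applications

*Proof of Theorem 1.* We use the encoding of [2, 10]. Let $\mathbb F=\mathrm{GF}(q)$, and index $k=q^r$ clusters by the vectors $t\in\mathbb F^r$. Give every row the relation
$$R=\bigl\{(\langle u,t\rangle)_{t\in\mathbb F^r}:u\in\mathbb F^r\bigr\}.$$
All rows of $X$ lie in $R$ exactly when there is an $m\times r$ matrix $U$ with $X^t=Ut$ for all $t$. So the feasible sets of centers are precisely the subspaces of dimension at most $r$, and the two problems are equivalent.

Every difference set has the form $\Delta_u=\{t:\langle u,t\rangle\ne0\}$. If $u$ is a linear combination of $u_1,\dots,u_s$, then $\Delta_u\subseteq\Delta_{u_1}\cup\dots\cup\Delta_{u_s}$. A sequence as in Definition 4 therefore comes from linearly independent vectors, and the dimension is at most $r$.

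Part (b) is now Theorem 5 with $b=rd$. For part (a), note that a yes-instance has
$$N\le q^r+B+\ell\le q^r(B+1)(\ell+1)$$
distinct columns. Reject if this fails, and otherwise apply Theorem 5 with $b=B+1$. The claimed time follows from $(B+1)^{3r}\le(3r)!\,e^{B+1}$. ∎

*Proof of Corollary 7.* Let the columns of $A$ be all length-$m$ substrings of the input strings. Take $k=r=1$ and all $R_i=\Sigma$. In a yes-instance, an optimal choice of substrings and center is a stable clustering of load at most $B/t$. Lemma 11 with $b=\max\{\delta,1\}$ lists its center. For each listed center, choose the nearest substring of each string. ∎

Theorem 5 also gives linear exponents for the two remaining problems considered in [2].

- In Robust Projective Clustering, the inliers are fitted by a union of $\kappa$ subspaces of dimension at most $r$. The relation is a product of $\kappa$ copies of $R$, which is a linear space of dimension $\kappa r$. The argument above gives the exponent $3\kappa r+O(1)$.
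- In Feature Selection, one deletes rows and then forms $k$ clusters. The reduction in [2] transposes the matrix and uses one relation with $k$ tuples. Since $\Delta(x,z)\subseteq\Delta(x,y)\cup\Delta(y,z)$, the pairs of tuples in a sequence as in Definition 4 form a forest. So the dimension is less than $k$, and the exponent is $3k+O(1)$.

## 7 Lower bounds

We use the following standard consequences of ETH; see [7].

- Finding a clique or an independent set of size $t$ cannot be done in time $f(t)|V|^{o(t)}$ for any computable $f$.
- Max Cut and Dominating Set cannot be solved in time $2^{o(|V|+|E|)}$.

We also use that Multicolored Clique is W[1]-hard parameterized by the number of colors.

### 7.1 Rank over a field

*Proof of Theorem 2(a).* This is the usual reduction through graphic matroids. Given a graph $(V,E)$, create for each edge $uv$ a column with $1$ in row $u$, $-1$ in row $v$, and zeros elsewhere.

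Suppose a set of edges forms nontrivial components with $n_1,n_2,\dots$ vertices. Its rank is $\sum_i(n_i-1)$, and its size is at most $\sum_i\binom{n_i}2$. Hence $\binom{r+1}2$ edges have rank at most $r$ exactly when they form a clique on $r+1$ vertices. Take $B=0$ and $\ell=|E|-\binom{r+1}2$. ∎

Part (b) follows the idea of Feige's reduction from Max Cut [9]. To keep the number of rows linear, we fill the unused entries using Nisan's generator [17]. It constructs, in time $2^{O(\log^2\nu)}$, a multiset of strings of any given length at most $\nu$ that fools all read-once branching programs of width $O(\nu)$, reading their input in order, with error at most $\nu^{-6}$.

*Proof of Theorem 2(b).* Let $(V,E)$ be a graph with $\nu\ge4$ vertices, where $\nu$ is even. Let $Z\subseteq\{\pm1\}^{\nu-2}$ be the multiset above, and let $Y$ be a sum of $\nu-2$ independent uniform signs. A program of width $O(\nu)$ can compute an inner product with a fixed sign vector. So for every sign vector $c'$ and every integer $s$,
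$$\Bigl|\Pr_{z\in Z}[\langle c',z\rangle=s]-\Pr[Y=s]\Bigr|\le\nu^{-6}.\tag{3}$$

For each edge $uv$ and each $z\in Z$, let $a_{uv,z}\in\{\pm1\}^V$ have $1$ at $u$, $-1$ at $v$, and the entries of $z$ elsewhere. Take both $a_{uv,z}$ and $-a_{uv,z}$ as columns, and allow half of all columns to be outliers.

First consider a single center $c\in\{\pm1\}^V$. It is optimal to retain the nearer column of each opposite pair, at total cost
$$\frac12\sum_{uv\in E}\sum_{z\in Z}\bigl(\nu-|\langle c,a_{uv,z}\rangle|\bigr).$$
By (3), the average of $|\langle c,a_{uv,z}\rangle|$ over $z$ is within $\nu^{-4}$ of $\mathbb E|Y|$ if $c_u=c_v$. Otherwise it is within $\nu^{-4}$ of $\mathbb E|Y+2|$. The variable $Y$ is symmetric, takes even values, and has its mode at $0$. Thus
$$\gamma:=\mathbb E|Y+2|-\mathbb E|Y|=2\Pr[Y=0]\ge2/\nu.$$
The accumulated error $|E|\nu^{-4}$ is less than $\gamma/2$. So the minimum cost determines the size of a maximum cut.

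Now write the signs as bits and append $\nu$ all-one rows. In a solution with column space $\{0,c\}$, setting the appended part of $c$ to all ones does not increase any distance to $c$. After this change, every column is at distance at most $\nu$ from $c$ and at least $\nu$ from $0$. Hence the rank-one optimum equals the single-center optimum.

The instance has $m=2\nu$ and $n=2^{O(\log^2\nu)}$. An algorithm with running time $2^{o(m)}n^{O(1)}$, with binary search on $B$, would solve Max Cut in time $2^{o(\nu)}$. ∎

### 7.2 Boolean rank

A binary matrix has Boolean rank at most $r$ exactly when its rows and columns can be labeled by subsets of $[r]$ so that an entry is $1$ if and only if its two labels intersect. We build on the connection with antichains found in [8]. We use Sperner's theorem with its equality case: for even $r$, the only antichain of $\binom r{r/2}$ subsets of $[r]$ is the family of all $r/2$-subsets.

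*Proof of Theorem 3.* Let $(G,t)$ be an instance of Independent Set with $t\ge2$. By adding isolated vertices and increasing $t$ accordingly, by a factor of at most $4$, we may assume that $t=\binom r{r/2}$ for an even $r\ge4$.

Create one column per vertex. For each vertex, create a row whose only zero is in that vertex's column. For each edge, create a row whose only zeros are in the columns of its endpoints. Set $B=0$ and $\ell=|V(G)|-t$. We claim that $t$ columns have Boolean rank at most $r$ exactly when their vertices are independent.

Suppose the vertices are independent. Then each row has at most one zero in these columns. Label the columns by distinct $r/2$-subsets $T_v$. Label a row by $[r]\setminus T_v$ if its zero is in column $v$, and by $[r]$ if it has no zero. These labels represent the submatrix.

Conversely, suppose the submatrix has such a labeling, with column labels $T_v$. The label of the row of $v$ avoids $T_v$ and meets $T_w$ for every other chosen vertex $w$. So $T_w\not\subseteq T_v$, and the column labels form an antichain of size $t$. They are therefore all the $r/2$-subsets.

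If two chosen vertices $u,v$ were adjacent, the label of the row of $uv$ would avoid $T_u\cup T_v$. This union contains at least $r/2+1\ge3$ column labels. The row would then have three zeros, a contradiction.

Since $t=\Theta(2^r/\sqrt r)$, the theorem follows. ∎

### 7.3 Clustering

*Proof of the lower bound in Theorem 6.* Given a graph $G=(V,E)$, let $G'$ be obtained by subdividing every edge three times. It is well known that this increases the domination number by exactly $|E|$.

Use the rows $V\cup E$. As columns, take the indicator vectors of the sets $\{v\}$ for $v\in V$, $\{e\}$ for $e\in E$, and $\{v,e\}$ for $v\in e$. These $n=|V|+3|E|$ columns are distinct, and the pairs at distance $1$ form exactly the graph $G'$.

With $k$ centers, at most $k$ columns have cost zero. So the cost is at most $B=n-k$ exactly when the centers are $k$ of the columns and form a dominating set of $G'$. Since $B=O(|V|+|E|)$, the bound follows. ∎

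*Proof of Theorem 8.* We reduce from Multicolored Clique with $h\ge3$ colors. Divide the edges into $g=\binom h2$ classes according to the colors of their endpoints, and assume that no class is empty. Put
$$s_i=(g+1)^{g+1}+(g+1)^{i-1}\quad(i\in[g]),\qquad t=\sum_is_i.$$
The only solution of $\sum_in_is_i=t$ in non-negative integers is $n_1=\dots=n_g=1$. Indeed, the leading terms force $\sum_in_i\le g$, and then we can compare the digits in base $g+1$. Set
$$K=t^2\prod_i(s_i-1),\qquad K_i=\frac K{s_i-1}\ge t^2,\qquad W=t^2(t+1)K+1.$$

For each edge $uv$ of class $i$, create a *group* of $s_i$ binary vectors. They share $K_i$ ones in coordinates used only by this group. One vector of the group also has ones in two coordinates indexed by $u$ and $v$. Pad every vector with ones in private coordinates until it has exactly $W$ ones. Finally, add the zero vector. Let $n$ be the number of vectors, and set
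$$k=n-t,\qquad B=W\Bigl(t-1+\frac1{t+1}\Bigr)-\frac{tK+h(h-1)(h-2)}{t+1}.$$
The number $B$ depends only on $h$, and the construction takes FPT time.

Splitting a cluster never increases the cost, so we may consider partitions into exactly $k$ nonempty clusters. For these, $\sum_C(|C|-1)=t$. The cost of a cluster $C$ is
$$\sum_{x\in C}\|x\|^2-\frac1{|C|}\Bigl\|\sum_{x\in C}x\Bigr\|^2.$$
Let $\Gamma(C)$ be the sum of $\langle x,y\rangle$ over ordered pairs of distinct vectors in $C$. If the zero vector shares its cluster with $s\le t$ other vectors, the total cost is
$$W\Bigl(t-1+\frac1{s+1}\Bigr)-\sum_C\frac{\Gamma(C)}{|C|}.$$
Inner products of distinct vectors lie between $0$ and $K$, so the last sum is at most $tK$. Since $W/(t(t+1))>tK$, the cost exceeds $B$ whenever $s<t$. If $s=t$, all other clusters are singletons. Thus cost at most $B$ is achievable exactly when some set $C$ of $t$ nonzero vectors satisfies
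$$\Gamma(C)\ge tK+h(h-1)(h-2).\tag{4}$$

If $C$ takes $a$ vectors from a group of class $i$, the pairs inside this group contribute
$$a(a-1)K_i=aK-a(s_i-a)K_i.$$
The terms $aK$ sum to $tK$, and a partially chosen group loses at least $t^2$. Pairs from different groups contribute less than $t^2$ in total. Hence (4) requires $C$ to be a union of whole groups. By the choice of the sizes $s_i$, it then contains one group from each class.

For such a set $C$, the quantity $\Gamma(C)-tK$ counts the ordered pairs of chosen edges with a common endpoint. Each color is touched by $h-1$ chosen edges, so this count is at most $h(h-1)(h-2)$. Equality holds exactly when, for every color, these edges use the same vertex of that color. This means that the chosen edges form a multicolored clique. ∎

## 8 Conclusion

Under ETH, the best exponent for robust low-rank approximation is $\Theta(r)$ over every finite field and $2^{r-o(r)}$ over the Boolean semiring. For a fixed field and rank, exact solutions can be found in polynomial time with logarithmically many errors in every column. Categorical clustering over a fixed alphabet is single-exponential in its cost, while $k$-means is W[1]-hard for the same parameter.

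Some finer questions remain. Can the exponent $3r$ be reduced to $r+O(1)$, which exhaustive search achieves when $B=0$? Can the factor $\sqrt r$ between Theorem 3 and the upper bound of [2] be closed? Finally, Theorem 2(b) shows optimality in terms of the errors per column. It does not exclude a running time of $2^{o(B)}(nm)^{O(1)}$ for fixed $q$ and $r$ with arbitrarily many outliers.
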